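\documentclass[11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\newcommand{\dfn}[1]{\emph{#1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\zero}{\hat{0}}

\title{Uncountably many upho lattices with the same core}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An upho lattice is a lattice isomorphic to each of its principal order filters, and its core is the interval below the join of its atoms. Hopkins and Lewis showed that the number of (finite-type $\mathbb{N}$-graded) upho lattices whose core is $M_n$, the rank-two lattice with $n$ atoms, tends to infinity with $n$. They left open whether one core can be realized in infinitely many ways. We determine the number for every $M_n$: it is countably infinite for $n=3$, and it is the cardinality of the continuum for $n\geq 4$. For $n=3$ we list all of the lattices. Exactly four of them come from monoids, so we also answer in the negative the question of whether every upho lattice comes from a monoid.
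\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

An \dfn{upper homogeneous}, or \dfn{upho}, poset is one that looks the same upward from every element: each principal order filter $V_p=\{q\colon q\geq p\}$ is a copy of the whole poset. The notion is due to Stanley~\cite{stanley}. As usual, we consider only upho posets that are $\mathbb{N}$-graded with finitely many elements of each rank.

The \dfn{core} of an upho lattice is the finite interval between its minimum and the join of its atoms. Hopkins~\cite{note,upho1} proved that the rank generating function of an upho lattice can be computed from its core, and investigated which finite lattices are cores. Hopkins and Lewis~\cite{HL} then asked how much else the core remembers. They introduced the number $\kappa(L)$ of isomorphism classes of upho lattices with core $L$, and proved two theorems about it. First, $\kappa(L)$ is finite when $L$ has trivial automorphism group. Second, for the rank-two lattice $M_n$ with $n\geq 2$ atoms, $\kappa(M_n)$ is at least the number of partitions of $n$. An argument of Speyer, sketched in~\cite[Remark~4.11]{HL}, gives an exponential lower bound by a Fibonacci number. Hopkins and Lewis also found that $\kappa(M_2)=2$. They left open the value of $\kappa(M_3)$, and more generally whether $\kappa(L)$ is ever infinite.

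Our main result replaces these lower bounds by exact values.

\begin{thm}\label{thm:main}
We have $\kappa(M_3)=\aleph_0$, and $\kappa(M_n)=2^{\aleph_0}$ for every $n\geq 4$.
\end{thm}

Upho lattices are countable, so $2^{\aleph_0}$ is the largest value that $\kappa$ can take. For $M_3$ we prove more than the count. Theorem~\ref{thm:m3} lists all upho lattices with this core: there are three individual lattices and two infinite families.

Left-cancellative monoids, ordered by left divisibility, are the standard source of upho posets~\cite{GGSS,FPZ}. Fu, Peng, and Zhang~\cite{FPZ} conjectured that all finite-type $\mathbb{N}$-graded upho posets arise this way. Matsuoka~\cite{matsuoka} recently disproved this using walks in the Petersen graph. That example is not a lattice, and the lattice case, which is~\cite[Question~5.1]{HL}, is recorded as open in~\cite{matsuoka}. Since only finitely many lattices with a given core come from monoids, Theorem~\ref{thm:main} settles it negatively. In fact, there is a counterexample with a very short description in terms of words on three letters (Example~\ref{ex:S}).

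Section~\ref{sec:background} collects the results we quote. In Section~\ref{sec:unfold} we build lattices from directed graphs. We treat $n\geq4$ in Section~\ref{sec:many} and $n=3$ in Section~\ref{sec:m3}, and we close in Section~\ref{sec:higher} with cores of higher rank.

\section{Background on upho lattices and colorings}\label{sec:background}

\subsection{Posets}
Our conventions are those of~\cite{HL}. A poset is \dfn{finite-type $\mathbb{N}$-graded} if it has a minimum $\zero$ and a rank function $\rho$ with finite fibers such that every maximal chain has the form $\zero=x_0\lessdot x_1\lessdot\cdots$ with $\rho(x_i)=i$. An \dfn{edge} is a pair $(x,y)$ with $x\lessdot y$. We say that it \dfn{leaves} $x$ and \dfn{enters} $y$, that $y$ is a \dfn{cover} of $x$, and that $x$ is a \dfn{lower cover} of $y$. From now on all chains are saturated, and the length of a chain is its number of edges.

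We recognize lattices by the following version of a lemma of Bj\"orner, Edelman, and Ziegler~\cite{BEZ}.

\begin{lemma}[{\cite[Lemma~4.8]{HL}}]\label{lem:bez}
A finite-type $\mathbb{N}$-graded poset is a lattice provided that every two elements have an upper bound and every two covers of a common element have a join.
\end{lemma}

\subsection{Colorings}
An upho poset $\mathcal{P}$ is \dfn{colorable} if its edges can be colored by its atoms so that $(\zero,s)$ has color $s$ and every $V_p$ has a color-preserving isomorphism to $\mathcal{P}$. This holds exactly when $\mathcal{P}$ is the left divisibility order of a left-cancellative monoid with finitely many generators and length-preserving relations; see~\cite{FPZ} and~\cite[Lemma~3.1]{HL}. Only finitely many colorable upho lattices share any one core~\cite[Corollary~3.4]{HL}.

\subsection{Two known lattices}
For $n\geq 2$, the ``dominating vertex'' lattice $\cD_n$ and the ``flip'' lattice $\cF_n$ of~\cite[\S4]{HL} are colorable upho lattices with core $M_n$. To each atom attach the join of its covers. The $n$ resulting elements are all equal in $\cD_n$ and all distinct in $\cF_n$. Beyond this we need only the following fact.

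\begin{thm}[{\cite[Theorem~4.3]{HL}}]\label{thm:DF}
An upho lattice with core $M_n$ whose ranks $0$ through $3$ form a poset isomorphic to the corresponding part of $\cD_n$ (respectively, $\cF_n$) is isomorphic to $\cD_n$ (respectively, $\cF_n$).
\end{thm}

\section{Walks, moves, and unfoldings}\label{sec:unfold}

In this section we set homogeneity aside and study the local condition that a rank-two core imposes. Fix $n\geq2$. Call a finite-type $\mathbb{N}$-graded lattice \dfn{locally $M_n$} if every element $x$ has exactly $n$ covers and these have a common cover. The common cover is their join, and we denote it by $\Delta x$. The property passes to principal filters, isomorphisms commute with $\Delta$, and an upho lattice is locally $M_n$ exactly when its core is $M_n$.

A \dfn{$\Delta$-graph of degree $n$} is a directed graph $\Gamma$ in which each vertex has $n$ out-neighbors, together with a map $\Delta$ on its vertices such that
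\begin{equation}\label{eq:delta}
x\to y \quad\Longrightarrow\quad y\to\Delta x.
\end{equation}
The graph may be infinite and may have loops, but has no multiple edges. Applying~\eqref{eq:delta} twice shows that $x\to y$ implies $\Delta x\to\Delta y$. The Hasse diagram of a locally $M_n$ lattice is an example.

A walk $(x_0,\ldots,x_r)$ in $\Gamma$ has a \dfn{corner} at $i$, where $0<i<r$, if $x_{i+1}=\Delta x_{i-1}$. A \dfn{move} at this corner replaces $x_i$ by any out-neighbor of $x_{i-1}$. By~\eqref{eq:delta}, the result is a walk. Two walks are \dfn{equivalent} if they are related by a sequence of moves. Equivalence preserves the length and both ends of a walk, and is compatible with concatenation. The \dfn{unfolding} $\cU(\Gamma,o)$ at a vertex $o$ is the set of classes of walks starting at $o$, partially ordered by $[\alpha]\leq[\alpha\beta]$. The \dfn{endpoint} of $[\alpha]$ is the last vertex of $\alpha$.

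\begin{remark}
Unfoldings are a many-object version of the monoids of~\cite[Theorem~4.6]{HL}. They belong to the circle of ideas around Garside categories~\cite{DM,foundations}, from which we borrow the letter $\Delta$; see~\cite{HH} for an order-theoretic treatment when $\Delta$ is invertible. Our examples depend on $\Delta$ not being injective. Matsuoka~\cite{matsuoka} also builds posets from walks, but identifies all walks with the same length and endpoint.
\end{remark}

\begin{lemma}\label{lem:unfold}
Let $\Gamma$ be a $\Delta$-graph of degree $n$. Then $\cU(\Gamma,o)$ is a locally $M_n$ lattice. If $p\in\cU(\Gamma,o)$ has endpoint $x$, then $V_p\cong\cU(\Gamma,x)$, the element $\Delta p$ has endpoint $\Delta x$, and taking endpoints is a bijection from the covers of $p$ to the out-neighbors of $x$.
\end{lemma}

\begin{proof}
We first find a normal form, by the usual diamond lemma argument. To \dfn{reduce} a walk $(x_0,\ldots,x_r)$ at a corner $i$ is to replace it by the walk
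\[ (\Delta x_0,\ldots,\Delta x_{i-1},x_{i+2},\ldots,x_r) \]
of length $r-2$. Suppose that $i<j$ are both corners. If $j=i+1$, the two reductions are equal. If $j\geq i+2$, each can be reduced once more to
\[ (\Delta^2x_0,\ldots,\Delta^2x_{i-1},\Delta x_{i+2},\ldots,\Delta x_{j-1},x_{j+2},\ldots,x_r). \]
By induction on length, all maximal sequences of reductions of a walk $\alpha$ end in the same corner-free walk $N(\alpha)$.

Two walks related by a move have the same reduction at that corner, so $N$ is constant on classes. Conversely, given a corner at $i$, successive moves at $i,i-1,\ldots,2$ produce the walk $(x_0,x_1,\Delta x_0,\ldots,\Delta x_{i-1},x_{i+2},\ldots,x_r)$. Hence a walk $\alpha$ from $o$ that takes $k$ reductions to reach $N(\alpha)$ is equivalent to a walk $(o,y_1,\Delta o,y_2,\ldots,y_k,\Delta^k o)$ followed by $N(\alpha)$, and the choice of the $y_i$ does not affect the class. So two walks with the same start and length are equivalent if and only if they have the same image under $N$.

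Next we prove left cancellation. Let $o\to y$, let $\beta$ be a walk of length $r$ from $y$, and let $\beta'$ be $\beta$ with $o$ prepended. Write $N(\beta)=(z_0,\ldots,z_t)$, where $r=2k+t$ and $z_0=\Delta^ky$. Then $\beta'$ reduces to $(\Delta^ko,z_0,\ldots,z_t)$. This is $N(\beta')$ unless $t\geq1$ and $z_1=\Delta^{k+1}o$. In that case $N(\beta')=(z_1,\ldots,z_t)$, and either $t=1$ or $z_2\neq\Delta z_0=\Delta^{k+1}y$. Thus, writing $N(\beta')=(u_0,\ldots,u_s)$ with $r+1=2l+s$, we have
\[ N(\beta)=\begin{cases}(u_1,\ldots,u_s)&\text{if $s\geq1$ and $u_1=\Delta^ly$,}\\ (\Delta^{l-1}y,u_0,\ldots,u_s)&\text{otherwise.}\end{cases} \]
For fixed $y$, the class of $\beta'$ therefore determines that of $\beta$. Cancelling one step at a time, we see that if $p=[\alpha]$ has endpoint $x$, then $[\beta]\mapsto[\alpha\beta]$ is an isomorphism $\cU(\Gamma,x)\to V_p$.

The poset $\cU(\Gamma,o)$ is finite-type $\mathbb{N}$-graded by length. The covers of $p$ are the classes of the $n$ one-step extensions of $\alpha$, and these have distinct endpoints. Extending any of them to $\Delta x$ gives a common cover, which we call $\Delta p$. This map $\Delta$ satisfies~\eqref{eq:delta} on the Hasse diagram, so it preserves order. By induction every element of rank $r$ is below $\Delta^r\zero$, and so every two elements have an upper bound.

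Finally, we claim that any $q$ above two distinct covers of $p$ is above $\Delta p$. Since $V_p$ is an unfolding, we may assume $p=\zero$. Then $q$ is represented by two walks with different first steps. A sequence of moves between them includes a move at $1$, so $q\geq\Delta\zero$. Lemma~\ref{lem:bez} completes the proof.
\end{proof}

Conversely, every locally $M_n$ lattice is an unfolding. The argument is the one used for colored lattices in~\cite[Lemma~3.3]{HL}.

\begin{lemma}\label{lem:moves}
In a locally $M_n$ lattice $\cL$, any two chains with the same bottom and top are equivalent. Hence $\cL\cong\cU(\cL,\zero)$.
\end{lemma}

\begin{proof}
Induct on the length of the chains, which run from $x$ to $z$, say. If they have the same first edge, delete it and apply induction. Otherwise they pass through distinct covers $y,y'$ of $x$, and $z\geq y\vee y'=\Delta x$. Choose a chain $\gamma$ from $\Delta x$ to $z$. By induction the given chains are equivalent to $(x,y,\Delta x)\gamma$ and $(x,y',\Delta x)\gamma$, which differ by a move.
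\end{proof}

Define the \dfn{successor} of an edge $e=(x,y)$ to be $e^+\coloneqq(y,\Delta x)$. Then $e^{++}$ is the edge $\Delta e=(\Delta x,\Delta y)$.

\begin{cor}\label{cor:lower}
Let $x\neq x'$ be lower covers of $y$ in a locally $M_n$ lattice. There is a sequence $x=x_0,x_1,\ldots,x_t=x'$ in which each $x_{i-1}$ and $x_i$ are distinct covers of some $w_i$ with $\Delta w_i=y$. In particular, $(x,y)$ is the successor of an edge.
\end{cor}

\begin{proof}
Take chains from $\zero$ to $y$ through $x$ and through $x'$, connect them by moves, and record the moves that change the next-to-last element.
\end{proof}

A \dfn{labeling} of a locally $M_n$ lattice is a map $\lambda$ from its edges to an $n$-letter alphabet that is bijective on the edges leaving each element. We require no compatibility with isomorphisms of filters. A labeling identifies words with chains from $\zero$. Its \dfn{successor function} sends a nonempty word $w$ to $F(w)\coloneqq\lambda(e^+)$, where $e$ is the last edge of the chain of $w$.

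\begin{cor}\label{cor:label}
Two locally $M_n$ lattices that admit labelings with the same successor function are isomorphic.
\end{cor}

\begin{proof}
In terms of words, the moves are $u\,s\,F(us)\,w\leftrightarrow u\,t\,F(ut)\,w$, for words $u,w$ and letters $s,t$. So $F$ determines the unfolding, and Lemma~\ref{lem:moves} applies.
\end{proof}

Two distinct edges $e,e'$ leaving the same element are \dfn{twins} if $\Delta e=\Delta e'$. The \dfn{type} of an edge is \dfn{paired} if it has a twin, and \dfn{single} otherwise. Isomorphisms between principal filters preserve successors, twins, and types.

\begin{example}\label{ex:S}
Let $\Gamma$ have vertices $0,1,2$ and all nine possible edges, and put $\Delta0=\Delta1=0$ and $\Delta2=1$. Condition~\eqref{eq:delta} holds trivially. The lattice $\cS\coloneqq\cU(\Gamma,0)$ consists of the words in $0,1,2$ that begin with $0$, ordered by prefix, where the middle letter of any factor $0y0$, $1y0$, or $2y1$ may be changed at will. An edge of $\cS$ is single exactly when its top has endpoint $2$, so every successor is paired. We show in Lemma~\ref{lem:S} that $\cS$ is upho but not colorable.
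\end{example}

\section{Uncountably many realizations of a core}\label{sec:many}

We now construct, for each $n\geq3$ and each set $K$ of positive integers, an upho lattice with core $M_n$. Informally, a walker travels on a tree and writes down a bit of its choice whenever it takes a distinguished step. The map $\Delta$ sends each recorded bit toward the walker by all distances in $K$. This rule is linear, which will imply that the bits already written have no effect on the shape of the walker's future.

Let $T$ be the $(n-1)$-regular tree, with distance function $d$ and a base vertex $o$. A \dfn{path} in $T$ is a walk without backtracking. Let $\mu$ assign to each vertex one of its neighbors, and assume that the automorphisms of $T$ commuting with $\mu$ act transitively on the vertices. We will use two such pairs $(T,\mu)$:
\begin{itemize}
\item the \dfn{matched tree}, where $T$ is the Cayley graph of $\langle t_1,\ldots,t_{n-1}\mid t_i^2=1\rangle$, with edges $\{v,vt_i\}$, and $\mu(v)=vt_1$;
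\item the \dfn{oriented line}, where $n=3$, $T=\mathbb{Z}$, and $\mu(v)=v+1$.
\end{itemize}

Say that $w$ \dfn{points to} $v$ if $w\neq v$ and $\mu(w)$ is on the path from $w$ to $v$. Inside the $\mathbb{F}_2$-vector space with basis $\{b_w\colon w\in T\}$, let $C_v$ be the span of those $b_w$ for which $w$ points to $v$. Define a linear map $\phi_v\colon C_v\to C_v$ by
\[ \phi_v(b_w)\coloneqq\sum_u b_u, \]
where $u$ runs over the vertices of the path from $w$ to $v$ that point to $v$ and satisfy $d(w,u)\in K$.

For adjacent $v,v'$, let $B_{v,v'}$ be the span of those $b_w$ for which $w$ points to $v$ and is closer to $v$ than to $v'$. Let $E_{v,v'}$ be $\{0,b_v\}$ if $\mu(v)=v'$, and $\{0\}$ otherwise. A vertex other than $v$ and $v'$ points to $v$ exactly when it points to $v'$. It follows that
\[ C_v=B_{v,v'}\oplus B_{v',v}\oplus E_{v',v}, \]
and, directly from the definition of $\phi_v$, that
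\begin{equation}\label{eq:phi}
\phi_v(B_{v,v'})\subseteq B_{v,v'},\qquad (\phi_v-\phi_{v'})(B_{v',v})\subseteq E_{v',v},\qquad \phi_v(E_{v',v})=0.
\end{equation}

Let $\Gamma$ be the graph whose vertices are the pairs $(v,c)$ with $v\in T$ and $c\in C_v$, and whose edges are
\begin{equation}\label{eq:edges}
(v,\;a+a'+\varepsilon)\ \longrightarrow\ (v',\;a+\phi_{v'}a'+\varepsilon')
\end{equation}
for all adjacent $v,v'$ and all $a\in B_{v,v'}$, $a'\in B_{v',v}$, $\varepsilon\in E_{v',v}$, and $\varepsilon'\in E_{v,v'}$. Set $\Delta(v,c)\coloneqq(v,\phi_vc)$.

\begin{thm}\label{thm:construction}
The graph $\Gamma$ is a $\Delta$-graph of degree $n$, and $\cL(T,\mu,K)\coloneqq\cU(\Gamma,(o,0))$ is an upho lattice with core $M_n$.
\end{thm}

\begin{proof}
A vertex $(v,c)$ has two out-neighbors over $\mu(v)$ and one over each of the other $n-2$ neighbors of $v$. The out-neighbors over $v$ of the right side of~\eqref{eq:edges} are the pairs $(v,c)$ with $c\in\phi_va+\phi_{v'}a'+E_{v',v}$. By~\eqref{eq:phi}, this coset contains $\phi_v(a+a'+\varepsilon)$. So $\Gamma$ is a $\Delta$-graph of degree $n$.

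By Lemma~\ref{lem:unfold}, it remains to show that all unfoldings of $\Gamma$ are isomorphic. Automorphisms of $T$ commuting with $\mu$ induce automorphisms of $\Gamma$ commuting with $\Delta$. Thus it is enough to compare the unfoldings at $(o,0)$ and at $(o,c)$, for $c\in C_o$.

Working outward from $c_o\coloneqq c$, choose $c_v\in C_v$ for all $v\in T$ so that $(v,c_v)\to(v',c_{v'})$ whenever $v'$ is a neighbor of $v$ farther from $o$. For $r=d(o,v)+2k$ with $k\geq0$, put $\tau(v,r)\coloneqq\phi_v^kc_v$. We claim that for every neighbor $v'$ of $v$,
\begin{equation}\label{eq:tau}
(v,\tau(v,r))\to(v',\tau(v',r+1)).
\end{equation}
If $v'$ is farther from $o$, apply $\Delta^k$ to $(v,c_v)\to(v',c_{v'})$. If $v'$ is closer to $o$, applying $\Delta^k$ to $(v',c_{v'})\to(v,c_v)$ and then using~\eqref{eq:delta} gives $(v,\phi_v^kc_v)\to(v',\phi_{v'}^{k+1}c_{v'})$, as required.

For fixed $v,v'$, the edges~\eqref{eq:edges} form a linear subspace of $C_v\times C_{v'}$. Together with~\eqref{eq:tau}, this shows that
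\[ \big((v_i,a_i)\big)_{0\leq i\leq r}\ \longmapsto\ \big((v_i,a_i+\tau(v_i,i))\big)_{0\leq i\leq r} \]
takes walks from $(o,0)$ to walks from $(o,c)$. The same formula defines its inverse. This bijection respects prefixes, and it respects corners because $\tau(v,i+1)=\phi_v\tau(v,i-1)$. Two walks are related by a move at $i$ exactly when they have a corner there and agree elsewhere, so it respects moves too. It therefore induces an isomorphism of unfoldings.
\end{proof}

To tell these lattices apart, we compute the effect of $\Delta$ on certain chains. An element of $\cL(T,\mu,K)$ \dfn{lies over} $v$ if its endpoint has the form $(v,c)$.

\begin{lemma}\label{lem:paths}
The following hold in $\cL(T,\mu,K)$.
\begin{enumerate}
\item An edge lying over the step $(v,v')$ is paired if and only if $v'=\mu(v)$.
\item Let $(v_0,\ldots,v_r)$ be a path from $o$, and let $I=\{i<r\colon\mu(v_i)=v_{i+1}\}$. The chains $\zero=x_0\lessdot\cdots\lessdot x_r$ lying over this path are indexed by $\eta\in\mathbb{F}_2^I$, with $x_j$ having endpoint $(v_j,\sum_{i\in I,\,i<j}\eta_ib_{v_i})$. For the chains indexed by $\eta$ and $\eta'$, the following are equivalent: their tops have the same image under $\Delta$; the whole chains have the same image under $\Delta$; and
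\begin{equation}\label{eq:test}
\sum_{i\in I,\ h-i\in K}\eta_i=\sum_{i\in I,\ h-i\in K}\eta'_i\qquad\text{for all }h\in I.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
If $y,y'$ cover $x$, then $\Delta y,\Delta y'$ cover $\Delta x$, so they are equal exactly when their endpoints are. This is impossible if $y,y'$ lie over different vertices. It does happen if $x$ lies over $v$ and $y,y'$ both lie over $\mu(v)$, since $\phi_{\mu(v)}b_v=0$. This proves (1).

Along a path from $(o,0)$, the terms $a'$ and $\varepsilon$ in~\eqref{eq:edges} vanish at every step, by induction. This gives the description of the chains. The endpoint of $\Delta x_j$ is then $(v_j,\sum_{h\in I,\,h<j}\zeta_hb_{v_h})$, where $\zeta_h$ is the left side of~\eqref{eq:test}. Taking $j=r$ shows that the first condition implies the third. The third implies the second because a chain from $\Delta\zero$ is determined by its sequence of endpoints. The second trivially implies the first.
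\end{proof}

We can now prove the main result of this section.

\begin{thm}\label{thm:many}
Let $n\geq4$ and let $(T,\mu)$ be the matched tree. The lattices $\cL(T,\mu,K)$ for $K\subseteq\{2,3,\ldots\}$ are pairwise non-isomorphic. Hence $\kappa(M_n)=2^{\aleph_0}$.
\end{thm}

\begin{proof}
For $\ell\geq2$, define an \dfn{$\ell$-probe} to be a corner-free chain of length $\ell+1$ from $\zero$ whose first and last edges are paired and whose other edges are single. This definition refers only to the abstract lattice.

Every $\ell$-probe $x_0\lessdot\cdots\lessdot x_{\ell+1}$ lies over a path. Indeed, suppose $x_{i-1}$ and $x_{i+1}$ lie over the same vertex. As $\mu$ is an involution, Lemma~\ref{lem:paths}(1) shows that the two edges between them have the same type, so both are single. Then $x_i$ has only one cover over that vertex, and $x_{i+1}=\Delta x_{i-1}$, a contradiction. Conversely, a chain over a path has no corners. So the $\ell$-probes are precisely the chains from $\zero$ over paths of length $\ell+1$ with $I=\{0,\ell\}$. Such paths exist because $n\geq4$: use $t_1$, then alternate $t_2$ and $t_3$ for $\ell-1$ steps, and then use $t_1$ again.

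If the tops of two $\ell$-probes have the same image under $\Delta$, then the tops lie over the same vertex, and the probes lie over the same path. For $I=\{0,\ell\}$, condition~\eqref{eq:test} says $\eta_0=\eta'_0$ when $\ell\in K$, and is vacuous when $\ell\notin K$. The bit $\eta_0$ specifies the atom through which the probe passes. We conclude that $\ell\notin K$ if and only if there are two $\ell$-probes, passing through different atoms, whose tops have the same image under $\Delta$. So the isomorphism type of the lattice determines $K$.

This gives $\kappa(M_n)\geq2^{\aleph_0}$, and there are only $2^{\aleph_0}$ countable posets up to isomorphism.
\end{proof}

\begin{remark}
The proof decides whether $\ell\in K$ by inspecting ranks at most $\ell+3$. Choosing a noncomputable set $K$ therefore gives an upho lattice with core $M_4$ whose finite truncations cannot be generated by any algorithm.
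\end{remark}

\section{All upho lattices with core \texorpdfstring{$M_3$}{M3}}\label{sec:m3}

When $n=3$ the tree is a line, and long probes no longer exist. We will see that a single numerical invariant survives. For $\ell\in\{1,2,3,\ldots\}\cup\{\infty\}$, let $\cG_\ell$ be the lattice obtained from the oriented line with $K=\{\ell\}$. For $\ell\in\{2,4,6,\ldots\}\cup\{\infty\}$, let $\cH_\ell$ be the lattice obtained from the matched tree with $n=3$ and $K=\{\ell\}$. In both families, $\ell=\infty$ means $K=\varnothing$.

\begin{thm}\label{thm:m3}
Up to isomorphism, the upho lattices with core $M_3$ are
\[ \cD_3,\qquad\cF_3,\qquad\cS,\qquad\cG_1,\cG_2,\cG_3,\ldots,\cG_\infty,\qquad\cH_2,\cH_4,\cH_6,\ldots,\cH_\infty, \]
and no two of these are isomorphic.
\end{thm}

The proof comes after four lemmas. The first divides the lattices into cases. Each of the others finds a labeling with a prescribed successor function, so that Corollary~\ref{cor:label} applies. Call a locally $M_3$ lattice \dfn{mixed} if the edges leaving each element consist of two twins and one single edge. All our labelings of mixed lattices give twins the labels $0$ and $1$, and single edges the label $*$.

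\begin{lemma}\label{lem:cases}
Let $\cL$ be an upho lattice with core $M_3$. If $\cL$ is not mixed, it is isomorphic to $\cD_3$ or $\cF_3$. If it is mixed, exactly one of the following holds:
\begin{itemize}
\item[(S)] $e^+$ is paired for every edge $e$;
\item[(G)] $e$ and $e^+$ have opposite types for every edge $e$;
\item[(H)] $e$ and $e^+$ have the same type for every edge $e$.
\end{itemize}
\end{lemma}

\begin{proof}
By Corollary~\ref{cor:lower}, an element $y$ has more than one lower cover exactly when it is in the image of $\Delta$, and then its lower covers are the covers of the elements of $\Delta^{-1}(y)$. Since every element has three covers, ranks $0$ through $3$ are determined by the partition of the atoms into fibers of $\Delta$. If this partition has one block or three, Theorem~\ref{thm:DF} gives $\cD_3$ or $\cF_3$. If it has two, then $\cL$ is mixed, by homogeneity.

Suppose $\cL$ is mixed. Let $e_1,e_2,e_3$ be the edges leaving $\zero$, with $e_1,e_2$ twins. We claim that $e_1^+$ and $e_2^+$ have the same type. This is clear if some automorphism exchanges $e_1$ and $e_2$. Otherwise all automorphisms fix all atoms. Then each edge $e=(x,y)$ has a well-defined index $c(e)\in\{1,2,3\}$ such that every isomorphism $V_x\to\cL$ takes $e$ to $e_{c(e)}$. Indices determine types and are preserved by isomorphisms between principal filters. Hence $c(e^+)=g(c(e))$, where $g(i)\coloneqq c(e_i^+)$. Since $c(\Delta e_i)=g^2(i)$, we have $g^2(1)=g^2(2)\neq g^2(3)$. So $g$ is not a bijection, $g$ and $g^2$ have the same two-element image, and $g$ permutes that image. It follows that $g(1)=g(2)$, proving the claim.

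By homogeneity, the type of $e^+$ is now a function of the type of $e$. Successors cannot all be single, for then $\Delta e_1,\Delta e_2,\Delta e_3$ would all equal the single edge leaving $\Delta\zero$. The other three functions give (S), (G), and (H).
\end{proof}

\begin{lemma}\label{lem:S}
Every mixed lattice satisfying \textup{(S)}, whether or not it is assumed upho, is isomorphic to $\cS$. The lattice $\cS$ is upho and is not colorable.
\end{lemma}

\begin{proof}
In such a lattice, call an element \dfn{marked} if a single edge enters it. By (S) and Corollary~\ref{cor:lower}, a marked element has only one lower cover. So an edge is single if and only if its top is marked.

Fix $y\neq\zero$. For each lower cover $x$ of $y$, the edge $(y,\Delta x)$ is one of the two twins leaving $y$. If $x,x'$ are distinct covers of a common element, then at most one of them is marked, and $\Delta x=\Delta x'$ exactly when neither is. Thus, along a sequence as in Corollary~\ref{cor:lower}, the element $\Delta x_i$ changes precisely when the marked status of $x_i$ changes. Each has at most two possible values. We can therefore label the twins leaving $y$ so that, for every lower cover $x$, the label of $(y,\Delta x)$ is $1$ if $x$ is marked and $0$ if not. Label the twins leaving $\zero$ arbitrarily.

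For this labeling, $F(w)=1$ if $w$ has a next-to-last letter and that letter is $*$, and $F(w)=0$ otherwise. By Corollary~\ref{cor:label}, all mixed lattices satisfying (S) are isomorphic. These include $\cS$ and all of its principal filters, so $\cS$ is upho.

If $\cS$ had a coloring $c$, we would have $c(e^+)=g(c(e))$ for some function $g$ on the three colors. As in the previous proof, $g$ would permute the two-element image of $g^2$, so $g^4$ would not be constant. But for the edges $e_1,e_2,e_3$ leaving $\zero$, the edges $\Delta e_i$ are all paired and all leave $\Delta\zero$. Hence $\Delta^2e_1=\Delta^2e_2=\Delta^2e_3$, and $g^4$ is constant.
\end{proof}

Now let $\cL$ be a mixed upho lattice satisfying (G) or (H). We give each edge a \dfn{direction}. In case (G), paired edges are \dfn{horizontal} and single edges are \dfn{vertical}. In case (H), we use this rule for edges leaving elements of even rank, and the opposite rule at odd ranks. In both cases:
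\begin{itemize}
\item edges of both directions leave each element, and two distinct edges leaving an element have the same direction exactly when they are twins;
\item $e^+$ has the opposite direction to $e$, and $\Delta e$ has the same direction and type as $e$.
\end{itemize}
In particular, moves preserve the number of edges of each direction. By Lemma~\ref{lem:moves}, each $x$ has a well-defined \dfn{position} $\pi(x)\in\mathbb{N}^2$, counting the horizontal and vertical edges in any chain from $\zero$ to $x$. We have $\pi(\Delta x)=\pi(x)+(1,1)$.

A chain is \dfn{straight} if all its edges have the same direction. Two straight chains are \dfn{parallel} if they have the same bottom, length, and direction. Parallel chains of length one have the same image under $\Delta$. The \dfn{delay} of $\cL$ is the least $\ell\geq1$ such that some two parallel chains of length $\ell+1$ have different images under $\Delta$, or $\infty$ if there is no such $\ell$. An isomorphism between principal filters either preserves or exchanges the two directions. So when the delay is finite, chains witnessing it can be found with any prescribed bottom.

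\begin{lemma}\label{lem:infinite}
In each of the cases \textup{(G)} and \textup{(H)}, there is at most one upho lattice of infinite delay, up to isomorphism.
\end{lemma}

\begin{proof}
We claim that if $x,x'\geq u$ and $\pi(x)=\pi(x')$, then $\Delta x=\Delta x'$. Induct on $\rho(x)-\rho(u)$. If a coordinate of $\pi(x)-\pi(u)$ vanishes, then $x$ and $x'$ are the tops of parallel chains, and the claim holds because the delay is infinite. Otherwise we can choose $z\geq\Delta u$ with $\pi(z)=\pi(x)$. Some cover $y$ of $u$ is below $x$, and it is also below $z$. Induction, with $y$ in place of $u$, gives $\Delta x=\Delta z$. In the same way $\Delta x'=\Delta z$, proving the claim.

Suppose the edges $(x,y)$ and $(x',y)$ both have paired successors. Then these successors have the same direction, so $\pi(x)=\pi(x')$, and by the claim the successors are equal. We may thus choose a labeling in which every paired successor has label $0$. Now $F(w)$ depends only on the last letter of $w$. It is given by $0,1\mapsto*$ and $*\mapsto0$ in case (G), and by $0,1\mapsto0$ and $*\mapsto*$ in case (H). Apply Corollary~\ref{cor:label}.
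\end{proof}

\begin{lemma}\label{lem:finite}
In each of the cases \textup{(G)} and \textup{(H)}, there is at most one upho lattice of a given finite delay $\ell$, up to isomorphism. In case \textup{(H)}, a finite delay is even.
\end{lemma}

\begin{proof}
By minimality of $\ell$, all straight chains of length $\ell$ from $x$ in direction $D$ have the same image under $\Delta$. Call this image $\gamma_D(x)$. Consequently all straight chains of length $\ell+1$ with a given first edge $e$ have the same image too. Let $\theta(e)$ be the last edge of that image. It has the same direction as $e$. The position of its bottom exceeds that of the bottom of $e$ by $(\ell+1,1)$ if $e$ is horizontal, and by $(1,\ell+1)$ if $e$ is vertical.

For any $x$, there are two parallel chains of length $\ell+1$ from $x$ with different images. Their first edges must differ, so these are the twins $e,e'$ leaving $x$. The two images share their first $\ell$ edges. So $\theta(e)$ and $\theta(e')$ are distinct edges with the same bottom and direction; that is, they are twins. In case (H) types alternate along a straight chain, so this forces $\ell$ to be even. In both cases it follows that $\theta$ preserves types, and we have shown that it maps each pair of twins bijectively onto a pair of twins.

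Form a graph on the set of pairs of twins by joining each pair to its image under $\theta$. Each pair has exactly one neighbor of higher rank and none of equal rank. A cycle would have a pair of least rank, so this graph is a forest. In each component we may therefore label one pair as we please, and then extend the labels to the whole component so that
\begin{equation}\label{eq:theta}
\lambda(\theta(e))=\lambda(e).
\end{equation}
For single edges, \eqref{eq:theta} holds automatically.

We use the remaining freedom to give the label $0$ to every paired edge on the chains $\gamma_D(\Delta^k\zero)$, for $k\geq0$ and both directions $D$. This is possible provided no component contains two of these edges. Direction is constant on a component, and by symmetry we consider the horizontal one. The edges in question have bottoms at positions $(k+1+i,k+1)$, with at most one edge for each $k\geq0$ and $0\leq i<\ell$. If the edges for $(k,i)$ and $(k',i')$ are in one component, their positions differ by $m(\ell+1,1)$ for an integer $m$. Then $k-k'=m$ and $i-i'=m\ell$, which forces $(k,i)=(k',i')$, as needed.

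It remains to compute the successor function. Let $\sigma_D(x)$ be the word of labels on $\gamma_D(x)$, and form the left-infinite word
\[ W_D(x)\coloneqq\cdots\sigma_D(\Delta^2x)\,\sigma_D(\Delta x)\,\sigma_D(x). \]
The type of an edge is determined by its direction and rank. So by our normalization, the two words $W_D(\zero)$ depend only on $\ell$ and on the case.

Let $e=(x,y)$ have direction $D$, and let $D'$ be the other direction. Read the labels on the image of a straight chain of length $\ell+1$ that begins with $e$. By~\eqref{eq:theta}, we get $\sigma_D(x)\lambda(e)=\lambda(\Delta e)\sigma_D(y)$. Applying this also to $\Delta e,\ldots,\Delta^{k-1}e$ yields
\[ \sigma_D(\Delta^{k-1}x)\cdots\sigma_D(x)\,\lambda(e)=\lambda(\Delta^ke)\,\sigma_D(\Delta^{k-1}y)\cdots\sigma_D(y) \]
for every $k\geq1$, and therefore
\begin{equation}\label{eq:push}
W_D(y)=W_D(x)\,\lambda(e).
\end{equation}
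The same identity for the edge $e^+=(y,\Delta x)$, which has direction $D'$, gives
\begin{equation}\label{eq:pop}
W_{D'}(x)=W_{D'}(\Delta x)\,\sigma_{D'}(x)=W_{D'}(y)\,\lambda(e^+)\,\sigma_{D'}(x).
\end{equation}
Thus $\lambda(e^+)$ is the $(\ell+1)$st letter from the right in $W_{D'}(x)$, and $W_{D'}(y)$ is what precedes that letter.

The labels on a chain from $\zero$ determine the directions of its edges. Starting from the words $W_D(\zero)$, equations~\eqref{eq:push} and~\eqref{eq:pop} then determine both words at each element of the chain, and the label of the successor of each of its edges. So $F$ depends only on $\ell$ and the case, and Corollary~\ref{cor:label} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:m3}]
All the listed lattices are upho with core $M_3$, by Section~\ref{sec:background}, Lemma~\ref{lem:S}, and Theorem~\ref{thm:construction}. By Lemma~\ref{lem:paths}(1), the lattices $\cG_\ell$ and $\cH_\ell$ are mixed. If $e$ lies over a step of $T$, then $e^+$ lies over the reverse step, so $\cG_\ell$ satisfies (G) and $\cH_\ell$ satisfies (H).

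In either family, the straight chains from $\zero$ are the chains lying over paths, and two are parallel exactly when they lie over the same path. For $\ell=\infty$, condition~\eqref{eq:test} is always vacuous. For finite $\ell$, it is vacuous for paths of length at most $\ell$. For the path of length $\ell+1$ beginning with $(o,\mu(o))$, we have $0,\ell\in I$, and the condition says $\eta_0=\eta'_0$. So $\cG_\ell$ and $\cH_\ell$ have delay $\ell$.

Lemmas~\ref{lem:cases}--\ref{lem:finite} now show that the list is complete. It has no repetitions, because $\cD_3$ and $\cF_3$ are distinct and not mixed, and because the case and the delay are isomorphism invariants.
\end{proof}

Theorems~\ref{thm:many} and~\ref{thm:m3} together prove Theorem~\ref{thm:main}. We can also say which members of the list come from monoids.

\begin{cor}\label{cor:color}
The colorable upho lattices with core $M_3$ are exactly $\cD_3$, $\cF_3$, $\cG_\infty$, and $\cH_\infty$.
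\end{cor}

\begin{proof}
We know that $\cD_3$ and $\cF_3$ are colorable and $\cS$ is not. The successor functions in the proof of Lemma~\ref{lem:infinite} identify $\cG_\infty$ and $\cH_\infty$ with the left divisibility orders of
\[ \langle a,b,c\mid ac=bc=ca\rangle\qquad\text{and}\qquad\langle a,b,c\mid aa=ba=cc\rangle. \]
These are left-cancellative, as is every monoid $\langle s_1,\ldots,s_n\mid s_1s_{f(1)}=\cdots=s_ns_{f(n)}\rangle$ by~\cite[Theorem~4.6]{HL}. Finally, in a colored mixed lattice the color of $\Delta e$ depends only on the type of $e$, since this is so for edges leaving $\zero$. In cases (G) and (H), the images of two parallel chains then have the same bottom and the same colors, so they coincide. The delay is therefore infinite.
\end{proof}

\section{Cores of higher rank}\label{sec:higher}

Taking products carries Theorem~\ref{thm:many} to every larger rank.

\begin{cor}
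If $\kappa(L)>0$ and $n\geq4$, then $\kappa(L\times M_n)=2^{\aleph_0}$. In particular, for every $r\geq2$ there is a modular lattice of rank $r$ that is the core of $2^{\aleph_0}$ upho lattices.
\end{cor}

\begin{proof}
Fix an upho lattice $\cL'$ with core $L$. For each upho lattice $\cL$ with core $M_n$, the product $\cL'\times\cL$ is an upho lattice with core $L\times M_n$. Deleting everything above an atom of $\cL'\times\{\zero\}$ leaves a copy of $\cL$. An upho lattice has only finitely many sets of atoms, so each isomorphism type of product arises from only finitely many $\cL$. Theorem~\ref{thm:many} gives the first statement. For the second, use $M_4$ when $r=2$. When $r>2$, take $L$ to be the Boolean lattice $B_{r-2}$, which is the core of $\mathbb{N}^{r-2}$.
\end{proof}

So $\kappa$ takes finite, countably infinite, and uncountable values, all of them already in rank two. By the finiteness theorem of~\cite{HL}, an infinite value requires the core to have a nontrivial automorphism, but $M_2$ shows that this is not enough. Our examples all use a rank-two interval with at least three atoms, which suggests the following test case.

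\begin{question}
Is $\kappa(B_n)$ finite for every Boolean lattice $B_n$?
\end{question}

\end{document}
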